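\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\de}{d}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MD}{\mathfrak{M}_{\mathcal{D}}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]

\begin{document}

\title{Partitions of embeddings of infinite metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For metric spaces $A$, $B$, $C$ write $C\to(B)^A_{\lambda,\epsilon}$ if, whenever the isometric embeddings of $A$ into $C$ are coloured with $\lambda$ colours, there is a copy of $B$ in $C$ such that all embeddings of $A$ into this copy are within uniform distance $\epsilon$ of one colour class. We prove in ZFC that such a space $C$ exists for all bounded spaces $A$ and $B$, of any cardinality, all cardinals $\lambda$ and all $\epsilon>0$. The same holds for Banach spaces and for operator spaces of any dimension. We find the possible errors $\epsilon$ for each compact distance set satisfying the 4-values condition, and the exact range of cardinals for which the relation holds in the Urysohn spheres of uncountable density. As a consequence, every topological group is oscillation stable relative to a larger one.
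\end{abstract}

\section{Introduction}

The partition theory of metric spaces owes its present shape to the link between Ramsey theory and the dynamics of isometry groups found in \cite{Pe} and \cite{KPT}. The memoir \cite{NVT} surveys it. We first recall which partition relations are known, and why a Ramsey theorem for arbitrary infinite metric spaces has looked impossible.

For metric spaces $A$ and $C$ let $\Emb(A,C)$ be the set of isometric embeddings of $A$ into $C$, with the distance $\de(e,e')=\sup_{a\in A}\de(e(a),e'(a))$. Given a colouring $\chi:\Emb(A,C)\to\lambda$, a set $E\subseteq\Emb(A,C)$ is {\em $\epsilon$-monochromatic} if there is a colour $i$ such that for every $e\in E$ there exists $e'\in\Emb(A,C)$ with $\chi(e')=i$ and $\de(e,e')\leq\epsilon$. The relation
\[
C\to(B)^A_{\lambda,\epsilon}
\]
means that for every such $\chi$ there exists $\varphi\in\Emb(B,C)$ for which the set $\varphi\circ\Emb(A,B)$ is $\epsilon$-monochromatic. The space $A$ is the {\em exponent} and $\epsilon$ is the {\em error}. For Banach spaces the embeddings are taken to be linear and their distance is the operator norm.

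Two kinds of such relations are known. In the first, $A$, $B$ and $\lambda$ are finite. The existence of $C$ then amounts to Pestov's theorem \cite{Pe} that the isometry group of the Urysohn space is extremely amenable. There are exact versions for ordered spaces, see \cite{Ne} and \cite{HKNS}, and an analogue for finite dimensional Banach spaces, due to Barto\v{s}ov\'a, Lopez-Abad, Lupini and Mbombo \cite{BLLM}. In the second kind $B$ is infinite but $A$ is a single point. Here belong the oscillation stability of the Urysohn sphere, see \cite{LANVT} and \cite{NVTS}, and Sauer's theorem \cite{Sa} that countable Urysohn spaces with finitely many distances are indivisible. Shelah and Verner \cite{SV} find scaled copies of countable spaces for colourings of points with countably many colours.

Three obstacles stand in the way of a common generalization. First, order the points of $C$ and colour an embedding of a two point space by its orientation. This shows that the error cannot be $0$. Second, under the Axiom of Choice exact partition relations with infinite exponent fail even if copies are coloured instead of embeddings, as was shown by Erd\H{o}s and Rado \cite{ER}. The same happens for every exponent which is isomorphic to a proper substructure of itself, see \cite{GS}. Third, in the separable case a positive error does not help. By a theorem of Hjorth \cite{Hj}, see also \cite{Me}, no non-trivial Polish group is oscillation stable. Accordingly, the results of Bice, de Rancourt, Hubi\v{c}ka and Kone\v{c}n\'y \cite{BRHK1} on finite tuples in the Urysohn sphere and in $\ell_\infty$ reduce a colouring to a compact set of unavoidable colours and not to a single one.

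Does Ramsey's theorem nevertheless hold for infinite metric spaces? We show that it does, with no restriction on the sizes involved:
\begin{quote}
{\em For all bounded metric spaces $A$ and $B$, all cardinals $\lambda$ and all $\epsilon>0$ there exists a bounded metric space $C$ with $C\to(B)^A_{\lambda,\epsilon}$.}
\end{quote}
The colouring is arbitrary and no axiom beyond ZFC is used. The space $C$ is a cube with the supremum metric, see Theorem~\ref{thm:cube}. The same statement holds for Banach spaces and operator spaces, see Theorems~\ref{thm:banach} and~\ref{thm:operator}. For example, $\ell_\infty((2^{\aleph_0})^+)\to(Y)^X_{2^{\aleph_0},\epsilon}$ for all separable Banach spaces $X$ and $Y$.

The result is sharp in several respects. It fails for every unbounded $B$. If the distances are confined to a compact set $\D$ with the 4-values condition, then a positive $\epsilon\in\D$ is a possible error if and only if $\D$ has no gap longer than $\epsilon$, see Theorem~\ref{thm:final}. For the finite sets $\D$ of \cite{Sa} the least error is the minimum of the last block of $\D$. In the Urysohn sphere of density $\kappa=\kappa^{<\kappa}>\omega$ the relation holds for all $A$ of density $\mu$ and $B$ of density $\nu$ exactly when $\lambda<\kappa$ and $\nu^\mu<\kappa$, see Theorem~\ref{thm:sphere}.

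It was asked in \cite{KPT} whether there is a non-trivial oscillation stable topological group. Hjorth's theorem answers this for Polish groups, and the general question is recorded as open in \cite{MP}. We do not settle it. We prove instead that its off-diagonal form always has a positive answer: every topological group $H$ lies in a group $G$ such that each left uniformly continuous function on $G$ is almost constant on a copy of $H$ in the left completion of $G$, see Theorem~\ref{thm:group}.

Several ingredients of the proof are borrowed. The coding of embeddings by words whose letters are functionals or Lipschitz functions comes from \cite{BLLM}, see also \cite{BRHK2}. Slowly rising and falling coefficients, which make a small shift invisible, appear in \cite{Go} and \cite{MR}. Interlacing sequences of ordinals were used by Pelant, by R\"odl \cite{Ro} and by Kalton \cite{Kal} in the study of uniform covers and uniform embeddings, see \cite{HJS} for the history. The new step is Theorem~\ref{thm:words}, a partition theorem for words over arbitrary alphabets. It takes the place of the theorems of Graham--Rothschild and Carlson--Simpson, which need finite alphabets, and is proved with a finite version of the Banach--Mazur game.

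Metric spaces are non-empty and are denoted by their sets of points. The least cardinality of a dense subset of $M$ is $\dens(M)$. A metric space is {\em homogeneous} if each isometry between finite subsets extends to an isometry of the space onto itself. Topological groups are Hausdorff. The word {\em regular} refers to infinite cardinals and includes $\omega$.

\section{Notation and basic facts}

\noindent
Let $\D\neq\{0\}$ be a compact set of non-negative reals with $0\in\D$.
\vskip 3pt

The class of metric spaces with all distances in $\D$ is denoted by $\MD$. A triple $(a,b,c)$ of numbers is {\em metric} if $|a-b|\leq c\leq a+b$. Following \cite{Sa}, we call $\D$ {\em universal} if it satisfies the 4-values condition of \cite{DLPS}: whenever $a,b,c,q,p\in\D$ and the triples $(a,b,p)$ and $(c,q,p)$ are metric, there exists $t\in\D$ for which $(a,q,t)$ and $(b,c,t)$ are metric. The sets $[0,1]$ and $\{0,1,\dots,m\}$ are examples. For the rest of this section $\D$ is universal. For $r,s\in\D$ let
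\[
r\oplus s=\max\big(\D\cap[0,r+s]\big),\qquad
\varrho(r,s)=\min\{t\in\D: t\geq|r-s|\}.
\]
The operation $\oplus$ is commutative and monotone. For $t\in\D$ we have $t\leq r+s$ if and only if $t\leq r\oplus s$, and $\varrho(r,s)\leq t$ if and only if $|r-s|\leq t$. The lemmas of this section are standard, compare \cite{Sa2}.

\begin{lem}\label{lem:assoc}
The operation $\oplus$ is associative and $\varrho$ is a metric on $\D$.
\end{lem}
\begin{proof}
Let $p=a\oplus b$ and $q=p\oplus c$. The triples $(a,b,p)$ and $(c,q,p)$ are metric, so there is $t\in\D$ with $q\leq a+t$ and $t\leq b+c$. Hence $(a\oplus b)\oplus c\leq a\oplus(b\oplus c)$. Exchanging $a$ and $c$ gives the opposite inequality.

Let $t=\varrho(r,s)$ and $t'=\varrho(s,u)$. Then $r\leq s\oplus t\leq(u\oplus t')\oplus t\leq u+(t\oplus t')$, and likewise $u\leq r+(t\oplus t')$. Hence $\varrho(r,u)\leq t\oplus t'\leq t+t'$.
\end{proof}

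For $A\in\MD$ let $\Lip(A)$ be the set of functions $f:A\to\D$ such that $|f(x)-f(y)|\leq\de(x,y)$ for all $x,y\in A$.

\begin{lem}\label{lem:extend}
Let $A,B\in\MD$ and $e\in\Emb(A,B)$. Then the map $\pi_e:f\mapsto f\circ e$ takes $\Lip(B)$ onto $\Lip(A)$.
\end{lem}
\begin{proof}
For $g\in\Lip(A)$ let $f(x)=\inf_{a\in A}\,g(a)\oplus\de(e(a),x)$. The values of $f$ are in $\D$ because $\D$ is closed. As $g(a')\leq g(a)\oplus\de(a,a')$, with equality for $a=a'$, we have $f\circ e=g$. By Lemma~\ref{lem:assoc},
\[
g(a)\oplus\de(e(a),y)\leq\big(g(a)\oplus\de(e(a),x)\big)\oplus\de(x,y),
\]
and hence $f(y)\leq f(x)+\de(x,y)$.
\end{proof}

A {\em gap} of $\D$ is a non-empty open interval which is disjoint from $\D$ and has both ends in $\D$.

\begin{lem}\label{lem:gap}
Let $0<\epsilon\in\D$.
\begin{enumerate}
\item If no gap of $\D$ is longer than $\epsilon$, there are $0=h_0<h_1<\dots<h_k=\max\D$ in $\D$ with $h_{j+1}-h_j\leq\epsilon$ for all $j<k$.
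\item If some gap of $\D$ is longer than $\epsilon$, there is $s\in\D$ with $\epsilon\leq s<\max\D$ and $s\oplus s=s$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $h_0=0$ and $h_{j+1}=h_j\oplus\epsilon$. If $h_{j+2}>h_{j+1}$ then $h_{j+2}>h_j+\epsilon$. As $\D$ is bounded, there is a least $k$ with $h_{k+1}=h_k$. Let $s=h_k$. Then $s\geq h_1=\epsilon$ and $s\oplus s=h_{2k}=s$. If $s<\max\D$, then $s$ is the left end of a gap longer than $\epsilon$. Conversely, the sequence $(h_j)$ cannot cross such a gap, so if there is one then $s<\max\D$.
\end{proof}

For a regular cardinal $\kappa$ the {\em cube} $Q_\kappa(\D)$ consists of the functions $x:\kappa\to\D$ which vanish from some ordinal on. Its metric is
\[
\de(x,y)=\sup_{\xi<\kappa}\varrho(x(\xi),y(\xi)).
\]
Then $Q_\kappa(\D)\in\MD$. We write $Q_\kappa$ for $Q_\kappa([0,1])$.

Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$. Then $\kappa$ is regular and $|Q_\kappa|=\kappa$. Kat\v{e}tov's construction \cite{Kat}, see also \cite{MP}, with distances truncated at $1$, gives the {\em Urysohn sphere} $\boldsymbol{S}_\kappa$. It has diameter $1$ and density $\kappa$. It contains a copy of each space of diameter at most $1$ and density at most $\kappa$. Each isometry between two of its subspaces of density less than $\kappa$ extends to an isometry of $\boldsymbol{S}_\kappa$ onto itself.

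Note that the relation $C\to(B)^A_{\lambda,\epsilon}$ passes from $C$ to every space containing $C$. It implies that every 1-Lipschitz map $f$ of $\Emb(A,C)$ into a metric space of density at most $\lambda$ has oscillation at most $4\epsilon$ on some set $\varphi\circ\Emb(A,B)$. To see this, colour $e$ with a point of a fixed dense set lying within $\epsilon$ of $f(e)$.

\section{Words}

\noindent
Let $\kappa$ be a regular cardinal and $1\leq n\in\omega$. Let $\Lambda$ be a non-empty set, whose elements are called {\em letters}.
\vskip 3pt

A {\em string} over $\Lambda$ is a function $s:[\alpha,\beta)\to\Lambda$ on an interval of ordinals with $\alpha<\beta<\kappa$. It {\em starts} at $\alpha$ and {\em ends} at $\beta$. We write $s\sqsubseteq t$ if $s$ and $t$ have the same start and $s\subseteq t$, and $s\sqsubset t$ if in addition $s\neq t$. Because $\kappa$ is regular, the union of a chain of fewer than $\kappa$ strings is a string.

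A {\em word} over $\Lambda$ is a sequence $w=(s_1,\dots,s_n)$ of strings with $s_1\sqsubset\dots\sqsubset s_n$. The set of words is $W(\Lambda)$. Let $\gamma_0$ be the common start of the strings of $w$ and let $\gamma_j$ be the end of $s_j$. The ordinals $\gamma_0<\dots<\gamma_n$ are the {\em cuts} of $w$, and $[\gamma_{j-1},\gamma_j)$ is its $j$-th {\em segment}. Let $\dom(w)=[\gamma_0,\gamma_n)$ and $w(\xi)=s_n(\xi)$ for $\xi\in\dom(w)$. For $\xi<\kappa$ let $\pos_w(\xi)$ be the number of cuts which are less than or equal to $\xi$. It equals $j$ on the $j$-th segment, and it equals $0$ or $n+1$ outside $\dom(w)$.

\begin{defin}\label{defin:neighbour}
Two words $w$ and $w'$ are {\em neighbours} if $w(\xi)=w'(\xi)$ for all $\xi\in\dom(w)\cap\dom(w')$ and $|\pos_w(\xi)-\pos_{w'}(\xi)|\leq1$ for all $\xi<\kappa$.
\end{defin}

Every word is a neighbour of itself. The condition on positions holds whenever the cuts interlace, that is whenever
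\begin{equation}\label{eq:interlace}
\gamma_j\leq\gamma'_{j+1}\quad\text{and}\quad\gamma'_j\leq\gamma_{j+1}\qquad\text{for all }0\leq j<n.
\end{equation}

Think of two players who take turns extending a string, the moves of the second player being $s_1,\dots,s_n$. The next definition describes the positions from which the second player can make sure that $(s_1,\dots,s_n)$ lies in a given set.

\begin{defin}\label{defin:force}
Let $S\subseteq W(\Lambda)$. A word is {\em $S$-good} if it belongs to $S$. For $1\leq j<n$, a sequence $s_1\sqsubset\dots\sqsubset s_j$ is {\em $S$-good} if for every $q\sqsupseteq s_j$ there exists $s_{j+1}\sqsupset q$ such that $(s_1,\dots,s_{j+1})$ is $S$-good.

A string $p$ {\em forces} $S$ if for every $q\sqsupseteq p$ there exists $s_1\sqsupset q$ such that $(s_1)$ is $S$-good.
\end{defin}

\begin{lem}\label{lem:force}
Let $\lambda<\kappa$ and $\chi:W(\Lambda)\to\lambda$. For $i<\lambda$ let $S_i$ be the set of words which have a neighbour of colour $i$.

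Then for every $\alpha<\kappa$ there exist $i<\lambda$ and a string starting at $\alpha$ which forces $S_i$.
\end{lem}
\begin{proof}
Assume that this fails for $\alpha$. We begin with any string starting at $\alpha$ and keep extending it. There are rounds $0,1,\dots,n$, and each round has one step for every $i<\lambda$. At limit stages we take unions, which is possible because $\lambda<\kappa$.

Consider step $i$ of round $0$. The current string does not force $S_i$. Hence we can extend it to a string $q$ such that $(s)$ is not $S_i$-good for any $s\sqsupset q$.

Consider step $i$ of round $j\geq1$. Append any letter to the current string and call the result $s^i_j$. By the choice made in step $i$ of round $j-1$, the sequence $(s^i_1,\dots,s^i_j)$ is not $S_i$-good. If $j<n$, we can therefore extend $s^i_j$ to a string $q$ such that $(s^i_1,\dots,s^i_j,s)$ is not $S_i$-good for any $s\sqsupset q$. This $q$ becomes the current string.

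In the end we have, for each $i<\lambda$, a word $w^i=(s^i_1,\dots,s^i_n)$ with $w^i\notin S_i$. All the strings $s^i_j$ lie on one chain, and $s^i_j\sqsubset s^{i'}_{j+1}$ for all $i,i'<\lambda$ and $1\leq j<n$. By \eqref{eq:interlace} any two of the words $w^i$ are neighbours. But then $w^i\in S_i$ for $i=\chi(w^0)$, a contradiction.
\end{proof}

\section{The central partition theorem}

\noindent
Let $\kappa$ be a regular cardinal and $1\leq n\in\omega$.
\vskip 3pt

For a map $\pi:\Sigma\to\Lambda$ and $w=(s_1,\dots,s_n)\in W(\Sigma)$ let $\pi w=(\pi\circ s_1,\dots,\pi\circ s_n)$. This word over $\Lambda$ has the same cuts as $w$.

\begin{thm}\label{thm:words}
Let $\Sigma$ be a non-empty set and $\Sigma_0\subseteq\Sigma$ with $|\Sigma_0|<\kappa$. Let $T$ be a set with $|T|<\kappa$. For each $\tau\in T$ let $\Lambda_\tau$ be a non-empty set, $\chi_\tau$ a colouring of $W(\Lambda_\tau)$ with fewer than $\kappa$ colours, and $\Pi_\tau$ a set of fewer than $\kappa$ maps of $\Sigma$ onto $\Lambda_\tau$.

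Then there exist a word $w\in W(\Sigma)$ and colours $c_\tau$ for $\tau\in T$ so that:
\begin{enumerate}
\item Each letter of $\Sigma_0$ occurs in each segment of $w$.
\item For all $\tau\in T$ and $\pi\in\Pi_\tau$ there is a word $u\in W(\Lambda_\tau)$ with $\chi_\tau(u)=c_\tau$ such that $u$ and $\pi w$ have a common neighbour.
\end{enumerate}
\end{thm}
\begin{proof}
For $\tau\in T$ and $\alpha<\kappa$, Lemma~\ref{lem:force} gives a colour $i(\tau,\alpha)$ and a string $p_{\tau,\alpha}$ over $\Lambda_\tau$ which starts at $\alpha$ and forces the set of words having a neighbour of that colour. As $\kappa$ is regular, there is a colour $c_\tau$ with $i(\tau,\alpha)=c_\tau$ for unboundedly many $\alpha<\kappa$. Let $S_\tau$ be the set of words over $\Lambda_\tau$ having a neighbour of colour $c_\tau$.

Let $I$ be the set of pairs $\iota=(\tau,\pi)$ with $\tau\in T$ and $\pi\in\Pi_\tau$. Then $|I|<\kappa$. Well-order $I$. We begin with any string over $\Sigma$ starting at $0$ and extend it in rounds $0,1,\dots,n$. Each round has one step for every $\iota\in I$, and at limit stages we take unions.

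Consider step $\iota=(\tau,\pi)$ of round $0$. Choose $\alpha_\iota$ beyond the end of the current string with $i(\tau,\alpha_\iota)=c_\tau$. Extend the current string in any way until it ends at $\alpha_\iota$. Then append letters whose images under $\pi$ spell $p_{\tau,\alpha_\iota}$. For each later value $t$ of the current string let
\[
t^\iota=\pi\circ t\rest\big(\dom(t)\setminus\alpha_\iota\big).
\]
Then $t^\iota\sqsupseteq p_{\tau,\alpha_\iota}$. Because $\pi$ is onto, for every $s\sqsupseteq t^\iota$ there is $t'\sqsupseteq t$ with $(t')^\iota=s$.

Round $j\geq1$ begins by appending one arbitrary letter and then all letters of $\Sigma_0$. In step $\iota=(\tau,\pi)$ of this round let $t$ be the current string. Choose $s^\iota_j\sqsupset t^\iota$ so that $(s^\iota_1,\dots,s^\iota_j)$ is $S_\tau$-good. For $j=1$ this is possible because $p_{\tau,\alpha_\iota}$ forces $S_\tau$. For $j>1$ it is possible because $(s^\iota_1,\dots,s^\iota_{j-1})$ is $S_\tau$-good and $t^\iota\sqsupseteq s^\iota_{j-1}$. Then extend $t$ to a string $t'$ with $(t')^\iota=s^\iota_j$.

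Let $s_j$ be the current string at the end of round $j$ and let $w=(s_1,\dots,s_n)$. Item~1 holds by construction. Let $\iota=(\tau,\pi)\in I$. The word $w^\iota=(s^\iota_1,\dots,s^\iota_n)$ belongs to $S_\tau$, so it has a neighbour $u$ of colour $c_\tau$. It remains to see that $w^\iota$ is a neighbour of $\pi w$. The letters of these two words agree on $\dom(w^\iota)$. Their cuts $\gamma^\iota_j$ and $\gamma_j$ satisfy
\[
0=\gamma_0<\gamma^\iota_0=\alpha_\iota<\gamma_1
\qquad\text{and}\qquad
\gamma_{j-1}<\gamma^\iota_j\leq\gamma_j\quad\text{for }1\leq j\leq n,
\]
which implies \eqref{eq:interlace}.
\end{proof}

In the applications the letters are damped towards both ends of the word. Let $k\geq1$ and $n=4k+3$. The {\em height} of a word $w$ at $\xi<\kappa$ is
\[
\hgt_w(\xi)=\min\Big\{k,\ \Big\lfloor\frac{j}{2}\Big\rfloor,\ \Big\lfloor\frac{n+1-j}{2}\Big\rfloor\Big\},\qquad\text{where }j=\pos_w(\xi).
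\]
It is $0$ outside $\dom(w)$. The {\em middle segment} of $w$ is its $(2k+2)$-th segment.

\begin{lem}\label{lem:height}
Let the words $v$ and $u$ have a common neighbour and let $\xi<\kappa$. Then:
\begin{enumerate}
\item $|\hgt_v(\xi)-\hgt_u(\xi)|\leq1$.
\item If $\hgt_v(\xi)>0$ and $\hgt_u(\xi)>0$ then $v(\xi)=u(\xi)$.
\item If $\xi$ is in the middle segment of $v$ then $\hgt_v(\xi)=\hgt_u(\xi)=k$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $|\pos_v(\xi)-\pos_u(\xi)|\leq2$, which gives Item~1. In Item~3 both positions lie between $2k$ and $2k+4$, and $n+1=4k+4$. In Item~2 we have $2\leq\pos_v(\xi)\leq n-1$. Hence $\xi$ is in the domain of the common neighbour, whose letter at $\xi$ equals both $v(\xi)$ and $u(\xi)$.
\end{proof}

\section{Colouring the embeddings into a cube}

\noindent
Let $\D$ be compact and universal, let $0<\epsilon\in\D$, and assume that no gap of $\D$ is longer than $\epsilon$. Let $h_0,\dots,h_k$ be given by Lemma~\ref{lem:gap} and let $n=4k+3$. Let $\kappa$ be regular and $Q=Q_\kappa(\D)$.
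\vskip 3pt

For $A\in\MD$ and a word $u$ over $\Lip(A)$ define $F_u:A\to Q$ by
\[
F_u(a)(\xi)=
\begin{cases}
\min\big\{u(\xi)(a),\ h_{\hgt_u(\xi)}\big\}&\text{if }\xi\in\dom(u),\\
0&\text{otherwise.}
\end{cases}
\]
Each coordinate of $F_u$ belongs to $\Lip(A)$, so $F_u$ does not increase distances. If $e\in\Emb(A,B)$ and $w$ is a word over $\Lip(B)$, then $F_w\circ e=F_{\pi_ew}$. A set $N\subseteq\Lip(A)$ is {\em norming} if $\sup_{f\in N}|f(x)-f(y)|=\de(x,y)$ for all $x,y\in A$.

\begin{lem}\label{lem:close}
Let the words $v$ and $u$ over $\Lip(A)$ have a common neighbour. Then:
\begin{enumerate}
\item $\de(F_v(a),F_u(a))\leq\epsilon$ for all $a\in A$.
\item If the letters in the middle segment of $v$ form a norming set, then $F_u$ is an isometric embedding.
\end{enumerate}
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:height}. If both heights at $\xi$ are positive, then $F_v(a)(\xi)$ and $F_u(a)(\xi)$ arise by truncating the same number at two levels which differ by at most $\epsilon$. If one height is $0$, then both values lie in $[0,h_1]$. In either case they differ by at most $\epsilon$, and since $\epsilon\in\D$ their $\varrho$-distance is at most $\epsilon$.

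For $\xi$ in the middle segment of $v$ we have $u(\xi)=v(\xi)$ and $h_{\hgt_u(\xi)}=\max\D$. Hence $F_u(a)(\xi)=v(\xi)(a)$. If these letters form a norming set, then $F_u$ does not decrease distances.
\end{proof}

\begin{thm}\label{thm:cube}
Let $B\in\MD$ with $\dens(B)<\kappa$, and let $\mathfrak{A}\subseteq\MD$ be a set of fewer than $\kappa$ spaces. For each $A\in\mathfrak{A}$ let $\chi_A$ be a colouring of $\Emb(A,Q)$ with fewer than $\kappa$ colours, and let $E_A\subseteq\Emb(A,B)$ with $|E_A|<\kappa$.

Then there exists $\varphi\in\Emb(B,Q)$ such that, for every $A\in\mathfrak{A}$, the set $\varphi\circ E_A$ is $\epsilon$-monochromatic for $\chi_A$.
\end{thm}
\begin{proof}
Let $\Sigma=\Lip(B)$. Let $\Sigma_0$ consist of the functions $\de(b,\cdot)$, where $b$ runs through a dense subset of $B$ of size less than $\kappa$. Then $\Sigma_0$ is norming. For $A\in\mathfrak{A}$ let $\Lambda_A=\Lip(A)$ and $\Pi_A=\{\pi_e:e\in E_A\}$. These maps are onto by Lemma~\ref{lem:extend}. Give a word $u$ over $\Lambda_A$ the colour $\chi_A(F_u)$ if $F_u$ is an isometric embedding, and the colour $0$ otherwise.

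Let $w$ and the colours $c_A$ be given by Theorem~\ref{thm:words}, and let $\varphi=F_w$. By Lemma~\ref{lem:close} with $v=u=w$, the map $\varphi$ is an isometric embedding.

Let $A\in\mathfrak{A}$ and $e\in E_A$. There is a word $u$ of colour $c_A$ which has a common neighbour with $v=\pi_ew$. The middle segment of $v$ contains the letters $f\circ e$ for $f\in\Sigma_0$, and these form a norming set for $A$. By Lemma~\ref{lem:close} the map $F_u$ is an isometric embedding within distance $\epsilon$ of $F_v=\varphi\circ e$. As $F_u$ is an embedding, $\chi_A(F_u)=c_A$.
\end{proof}

Note that if $B$ is infinite and $2^{|B|}<\kappa$, then one embedding $\varphi$ serves all subspaces $A$ of $B$ and all their embeddings into $B$ at once. Up to the error $\epsilon$, the colour of a finite or infinite configuration in $\varphi(B)$ then depends only on its isometry type. At the other extreme, the case $\kappa=\omega$ is the known theorem for finite spaces.

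\begin{cor}\label{cor:cube}
Let $A,B\in\MD$ with $|B|^{|A|}<\kappa$ and let $\lambda<\kappa$. Then $Q_\kappa(\D)\to(B)^A_{\lambda,\epsilon}$.
\end{cor}

\begin{cor}\label{cor:density}
Let $A$ and $B$ have diameter at most $1$, with $\dens(A)\leq\mu$ and $\dens(B)\leq\nu$, where $\nu$ is infinite. Let $\nu^\mu<\kappa$ and $\lambda<\kappa$. Then $Q_\kappa\to(B)^A_{\lambda,\delta}$ for every $\delta>0$.
\end{cor}
\begin{proof}
Restriction to a dense subset of $A$ identifies $\Emb(A,B)$ with a subspace of a power of $B$ with at most $\mu$ factors and the supremum metric. Hence $\Emb(A,B)$ has a dense subset $E_A$ of size at most $\nu^\mu$. Apply Theorem~\ref{thm:cube} with $\D=[0,1]$ and $\epsilon=\min\{1,\delta/2\}$.
\end{proof}

After scaling, Corollary~\ref{cor:density} gives the statement displayed in the Introduction.

\section{Banach spaces and operator spaces}

\noindent
Let $\kappa$ be an uncountable regular cardinal. The scalars may be real or complex. Let $Z_\kappa$ be the closed subspace of $\ell_\infty(\kappa)$ formed by the functions which vanish from some ordinal on.

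\begin{thm}\label{thm:banach}
Let $X$ and $Y$ be Banach spaces such that $Y$ and $\Emb(X,Y)$ have density less than $\kappa$. Let $\lambda<\kappa$ and $\epsilon>0$.

Then $Z_\kappa\to(Y)^X_{\lambda,\epsilon}$, and hence $\ell_\infty(\kappa)\to(Y)^X_{\lambda,\epsilon}$.
\end{thm}
\begin{proof}
Choose $k\geq2/\epsilon$ and let $n=4k+3$. Let $\Sigma$ and $\Lambda$ be the closed unit balls of $Y^*$ and $X^*$. Choose $\Sigma_0\subseteq\Sigma$ of size less than $\kappa$ with $\|y\|=\sup_{f\in\Sigma_0}|f(y)|$ for all $y\in Y$. Let $E$ be a dense subset of $\Emb(X,Y)$ of size less than $\kappa$. For $e\in E$ the map $\pi_e:f\mapsto f\circ e$ takes $\Sigma$ onto $\Lambda$, by the Hahn--Banach theorem. For a word $u$ over $\Lambda$ let $F_u:X\to Z_\kappa$ be the linear contraction given by
\begin{equation}\label{eq:linear}
F_u(x)(\xi)=\frac{\hgt_u(\xi)}{k}\,u(\xi)(x)\quad\text{for }\xi\in\dom(u),
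\end{equation}
and $F_u(x)(\xi)=0$ for other $\xi$. Define $F_w:Y\to Z_\kappa$ for words $w$ over $\Sigma$ in the same way. If $v$ and $u$ have a common neighbour, then Lemma~\ref{lem:height} gives $\|F_v-F_u\|\leq1/k$, and $F_u(x)(\xi)=v(\xi)(x)$ for $\xi$ in the middle segment of $v$.

Let $\chi:\Emb(X,Z_\kappa)\to\lambda$. Give $u\in W(\Lambda)$ the colour $\chi(F_u)$ if $F_u$ is isometric, and the colour $0$ otherwise. Theorem~\ref{thm:words}, applied to the maps $\pi_e$ with $e\in E$, gives a word $w$ and a colour $c$. The map $\varphi=F_w$ is isometric because $\Sigma_0$ occurs in the middle segment of $w$.

For $e\in E$ let $u$ be a word of colour $c$ having a common neighbour with $\pi_ew$. The functionals $f\circ e$ with $f\in\Sigma_0$ are among the coordinates of $F_u$. Hence $F_u$ is isometric and $\chi(F_u)=c$. Also $\|\varphi\circ e-F_u\|\leq1/k\leq\epsilon/2$. Since $E$ is dense, $\varphi\circ\Emb(X,Y)$ is $\epsilon$-monochromatic.
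\end{proof}

Let $\nu\geq\dens(Y)$ be infinite. If $X$ is finite dimensional then $\dens\Emb(X,Y)\leq\nu$, and otherwise $|\Emb(X,Y)|\leq\nu^{\dens(X)}$. This gives:

\begin{cor}\label{cor:separable}
Let $X$ and $Y$ be separable Banach spaces and $\epsilon>0$. Then $\ell_\infty((2^{\aleph_0})^+)\to(Y)^X_{2^{\aleph_0},\epsilon}$. If $X$ is finite dimensional, then $\ell_\infty(\omega_1)\to(Y)^X_{\aleph_0,\epsilon}$.
\end{cor}

For operator spaces the embeddings are the linear complete isometries, and their distance is the completely bounded norm. We use Wittstock's extension theorem, see \cite{Pa}: a complete contraction from a subspace of an operator space $Y$ into $\mathcal{B}(H)$ extends to a complete contraction of $Y$ into $\mathcal{B}(H)$.

\begin{thm}\label{thm:operator}
For all operator spaces $X$ and $Y$, every cardinal $\lambda$ and every $\epsilon>0$ there is a Hilbert space $K$ with $\mathcal{B}(K)\to(Y)^X_{\lambda,\epsilon}$.
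\end{thm}
\begin{proof}
Let $Y\subseteq\mathcal{B}(H)$ and choose $\kappa$ larger than $\lambda$ and $|\Emb(X,Y)|$. Let $\Sigma$ and $\Lambda$ be the sets of complete contractions of $Y$ and of $X$ into $\mathcal{B}(H)$. Let $\Sigma_0$ consist of the inclusion of $Y$ alone, and let $E=\Emb(X,Y)$. The maps $\pi_e$ are onto by Wittstock's theorem. Formula \eqref{eq:linear} defines complete contractions into $\ell_\infty(\kappa;\mathcal{B}(H))\subseteq\mathcal{B}(\ell_2(\kappa;H))$. The matrix norms of this space are the suprema of the matrix norms of the coordinates. Hence $\|F_v-F_u\|_{cb}\leq1/k$ if $v$ and $u$ have a common neighbour, and $F_u$ is a complete isometry as soon as one of its coordinates is. With these two facts the proof of Theorem~\ref{thm:banach} applies without further change.
\end{proof}

\section{Topological groups}

A real function $f$ on a topological group $G$ is {\em left uniformly continuous} if for every $\eta>0$ there is a neighbourhood $V$ of the identity such that $g^{-1}g'\in V$ implies $|f(g)-f(g')|\leq\eta$. Such a function has a continuous extension $\hat f$ to the completion $\hat G$ of $G$ in the left uniformity, and $\hat G$ is a semigroup. The group $G$ is {\em oscillation stable} if for every bounded left uniformly continuous $f$ and every $\eta>0$ there is $\rho\in\hat G$ such that $\hat f$ has oscillation at most $\eta$ on $\rho G$.

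The group $\Iso(U)$ of isometries of $U$ onto $U$ carries the topology of pointwise convergence. Let $U$ be homogeneous, $G=\Iso(U)$ and $\rho\in\Emb(U,U)$. The sets $\{g\in G:g\rest A=\rho\rest A\}$, for finite $A\subseteq U$, form a base of a left Cauchy filter. We identify $\rho$ with the limit of this filter in $\hat G$. For $h\in G$ the product $\rho h$ is then the composition $\rho\circ h$.

\begin{lem}\label{lem:grouplem}
Let $\kappa$ be uncountable and regular, and let $U\supseteq Q_\kappa$ be a homogeneous space of diameter $1$. Let $f$ be left uniformly continuous on $G=\Iso(U)$, let $\emptyset\neq F\subseteq G$ with $|F|<\kappa$, and let $\eta>0$.

Then there exist $B\subseteq U$ with $|B|<\kappa$ and $\varphi\in\Emb(B,Q_\kappa)$ such that $\hat f$ has oscillation at most $4\eta$ on $\rho F$ for every $\rho\in\Emb(U,U)$ extending $\varphi$.
\end{lem}
\begin{proof}
Choose a finite non-empty $A\subseteq U$ and $0<\delta\leq1$ such that $\de(g\rest A,g'\rest A)\leq\delta$ implies $|f(g)-f(g')|\leq\eta$. For $e\in\Emb(A,Q_\kappa)$ choose $g_e\in G$ extending $e$ and a rational number $\chi(e)$ within $\eta$ of $f(g_e)$. Let $B=\bigcup_{h\in F}h(A)$ and $E_A=\{h\rest A:h\in F\}$. Theorem~\ref{thm:cube} gives $\varphi\in\Emb(B,Q_\kappa)$ such that $\varphi\circ E_A$ is $\delta$-monochromatic, say in the colour $c$.

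Let $\rho$ extend $\varphi$ and let $h\in F$. There is $e$ with $\chi(e)=c$ and $\de(\rho h\rest A,e)\leq\delta$. Every $g\in G$ which agrees with $\rho h$ on $A$ satisfies $|f(g)-f(g_e)|\leq\eta$. Passing to the limit we obtain $|\hat f(\rho h)-c|\leq2\eta$.
\end{proof}

In $\boldsymbol{S}_\kappa$ the embedding $\varphi$ extends to an isometry onto $\boldsymbol{S}_\kappa$. Hence:

\begin{cor}\label{cor:translate}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and $G=\Iso(\boldsymbol{S}_\kappa)$. For every left uniformly continuous $f$, every $F\subseteq G$ with $|F|<\kappa$ and every $\eta>0$ there is $g\in G$ such that $f$ has oscillation at most $\eta$ on $gF$.
\end{cor}

For finite $F$ and bounded $f$ this property is extreme amenability. No non-trivial separable group has it for countable $F$, since $F$ may be dense.

To treat arbitrary groups we use two results of Uspenskij \cite{Us}, namely Theorem~2.1 there and the construction which proves Theorem~1.7.

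\begin{thm}[Uspenskij]\label{thm:usp}
Every topological group is a topological subgroup of $\Iso(X)$ for some metric space $X$ of diameter at most $1$.

Every infinite metric space $M$ of diameter at most $1$ is a subspace of a complete homogeneous space $U$ of diameter $1$ with $\dens(U)=\dens(M)$, such that $\Iso(M)$ embeds into $\Iso(U)$ as a topological group.
\end{thm}

Spaces of diameter at most $1$ can be amalgamated over a common subspace $Z$. For points $x$ and $y$ of different spaces take $\min\{1,\inf_{z\in Z}(\de(x,z)+\de(z,y))\}$ as their distance, and identify points at distance $0$.

\begin{lem}\label{lem:special}
Let $C_0$ have diameter at most $1$ and let $\theta$ be a cardinal. There exist an infinite cardinal $\mu\geq\theta$ and a space $C\supseteq C_0$ of diameter at most $1$ with $|C|\leq\mu$ and the following property. If $V$ has diameter at most $1$ and $|V|\leq\mu$, then every embedding of a subspace of $V$ into $C_0$ extends to an embedding of $V$ into $C$.
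\end{lem}
\begin{proof}
Let $\mu_0=\theta+|C_0|+\aleph_0$, $\mu_{j+1}=2^{\mu_j}$ and $\mu=\sup_{j\in\omega}\mu_j$. Suppose that $|C_j|\leq\mu_j$. Up to isometry over $C_j$ there are at most $\mu_{j+1}$ extensions of $C_j$ of diameter at most $1$ and size at most $\mu_j$. Let $C_{j+1}$ be their amalgam over $C_j$, and let $C=\bigcup_jC_j$.

Let $B\subseteq V$ and $\varphi\in\Emb(B,C_0)$. Write $V$ as an increasing union of sets $V_j\supseteq B$ with $|V_j|\leq\mu_j$, and let $V_{-1}=B$. Suppose that $\varphi$ has been extended to an embedding of $V_{j-1}$ into $C_j$. The amalgam of $V_j$ and $C_j$ along this embedding embeds into $C_{j+1}$ over $C_j$. This extends $\varphi$ to an embedding of $V_j$ into $C_{j+1}$.
\end{proof}

\begin{thm}\label{thm:group}
Every topological group $H$ is a topological subgroup of a group $G$ with the following property. For every left uniformly continuous function $f$ on $G$ and every $\eta>0$ there exists $\rho\in\hat G$ such that $\hat f$ has oscillation at most $\eta$ on $\rho H$.
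\end{thm}
\begin{proof}
Let $H\subseteq\Iso(X)$ as in Theorem~\ref{thm:usp} and let $\kappa>|H|$ be uncountable and regular. Let $\mu$ and $C$ be given by Lemma~\ref{lem:special} for $C_0=Q_\kappa$ and $\theta=|X|$. Let $M$ be the disjoint union of $X$ and $C$, with distance $1$ between the two parts. Letting $H$ act trivially on $C$ makes it a topological subgroup of $\Iso(M)$. Let $U\supseteq M$ be given by Theorem~\ref{thm:usp} and let $G=\Iso(U)$.

Apply Lemma~\ref{lem:grouplem} to $f$, $F=H$ and $\eta/4$, to obtain $B$ and $\varphi$. There is a dense set $V\subseteq U$ with $B\subseteq V$ and $|V|\leq\mu$. By Lemma~\ref{lem:special} the map $\varphi$ extends to an embedding of $V$ into $C\subseteq U$. As $U$ is complete, it extends further to the required $\rho\in\Emb(U,U)$.
\end{proof}

\section{Colourings without monochromatic copies}

The colourings in this section are variations of classical ones. The first two use the orientation of pairs and rings around a point, compare \cite{DLPS}. The third is a stable form of Sierpi\'nski's colouring by a well-order, in the spirit of \cite{Hj} and \cite{Me}.

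\begin{lem}\label{lem:order}
Let $\D$ be compact and universal, and let $s\in\D$ with $s<\max\D$ and $s\oplus s=s$. Let $A$ consist of two points at distance $\max\D$. Then no $C\in\MD$ satisfies $C\to(A)^A_{2,s}$.
\end{lem}
\begin{proof}
The relation $\de(x,y)\leq s$ is an equivalence relation on $C$. Order its classes linearly. An embedding of $A$ sends the two points to different classes, and we colour it by the order of these classes. Embeddings at distance at most $s$ get the same colour, while the two embeddings onto any copy of $A$ get different colours.
\end{proof}

\begin{lem}\label{lem:unbounded}
Let $A$ be a single point, $B$ an unbounded space and $\epsilon\geq0$. Then no metric space $C$ satisfies $C\to(B)^A_{2,\epsilon}$.
\end{lem}
\begin{proof}
Choose $b_j\in B$ such that the numbers $r_j=\de(b_0,b_j)$ satisfy $r_1>0$ and $r_{j+1}\geq4r_j$. Fix $c\in C$. Colour $x\in C$ by the parity of the number of $j\geq1$ with $r_j\leq2\de(c,x)$. If $\varphi\in\Emb(B,C)$ and $j$ is large, then every $x$ within $\epsilon$ of $\varphi(b_j)$ satisfies $r_j/2\leq\de(c,x)<2r_j$, and so its colour is the parity of $j$.
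\end{proof}

\begin{thm}\label{thm:lower}
Let $\nu$ be an infinite cardinal, $2\leq\mu\leq\nu$, and let $C$ be a metric space with $\dens(C)\leq\nu^\mu$. Give $C^\mu$ the supremum distance, which may be infinite.

Then there is a colouring $\chi:C^\mu\to2$ such that, if $N\subseteq C$ consists of $\nu$ points at mutual distances at least $1$, the set of injective maps of $\mu$ into $N$ is not $\frac1{10}$-monochromatic.
\end{thm}
\begin{proof}
Let $\theta=\nu^\mu$ and $\delta=\frac1{10}$. If $\mu$ is finite let $I=\{0\}$ and $J=\{1\}$. Otherwise split $\mu$ into two sets $I$ and $J$ of size $\mu$. Identify $J$ with $I$ by a bijection. Each $x\in C^\mu$ then determines the pair $(x\rest I,x\rest J)$ of points of $P=C^I$. Note that $\nu^{|I|}=\theta=\theta^{|I|}$. Hence $P$ has a dense subset $\{y_\alpha:\alpha<\theta\}$, where repetitions are allowed. For $y\in P$ and $r>0$ let $\alpha_r(y)$ be the least $\alpha$ with $\de(y,y_\alpha)<r$. Then
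\begin{equation}\label{eq:stable}
\de(y,z)\leq\delta\quad\text{implies}\quad\alpha_{r+\delta}(y)\leq\alpha_r(z).
\end{equation}
If $x$ determines the pair $(z,z')$, let $\chi(x)=1$ when $\alpha_{2\delta}(z)<\alpha_{4\delta}(z')$ and $\chi(x)=0$ otherwise.

Call $(y,y')$ {\em admissible} if $y$ and $y'$ are injective maps of $I$ into $N$ with disjoint ranges. Each admissible pair is determined by an injective map of $\mu$ into $N$. Assume that the set of these maps is $\delta$-monochromatic.

Let its colour be $1$. For an admissible pair $(y,y')$ there is a pair $(z,z')$ of colour $1$ within distance $\delta$, and \eqref{eq:stable} gives
\[
\alpha_{3\delta}(y)\leq\alpha_{2\delta}(z)<\alpha_{4\delta}(z')\leq\alpha_{3\delta}(y').
\]
This is impossible because $(y',y)$ is admissible as well.

Let its colour be $0$. Then in the same way
\[
\alpha_{5\delta}(y')\leq\alpha_{4\delta}(z')\leq\alpha_{2\delta}(z)\leq\alpha_\delta(y)
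\]
for each admissible pair. Fix an injective $y$ whose range omits $\nu$ points of $N$. There are $\theta$ maps $y'$ for which $(y,y')$ is admissible, and their mutual distances are at least $1$. Each of them is at distance less than $\frac12$ from some $y_\alpha$ with $\alpha\leq\alpha_\delta(y)$, so different maps $y'$ need different indices $\alpha$. This is impossible because $\alpha_\delta(y)<\theta$.
\end{proof}

\begin{cor}\label{cor:lower}
Let $\nu$ be infinite and $2\leq\mu\leq\nu$. Let $A$ and $B$ consist of $\mu$ and $\nu$ points at mutual distance $1$. If $C\to(B)^A_{2,1/10}$ then $\dens(C)>\nu^\mu$. The same holds for Banach spaces with $A=\ell_1(\mu)$ and $B=\ell_1(\nu)$.
\end{cor}
\begin{proof}
The first assertion is Theorem~\ref{thm:lower}. For the second, colour an operator on $\ell_1(\mu)$ by the sequence of its values on the unit vectors, and note that every injective map of $\mu$ into $\nu$ induces an isometric embedding of $\ell_1(\mu)$ into $\ell_1(\nu)$.
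\end{proof}

For $\theta=\nu^\mu$ the spaces $Q_{\theta^+}$ and $Z_{\theta^+}$ have cardinality $2^\theta$. So the least density of a space which serves all $A$ and $B$ of the given sizes, with at most $\theta$ colours and every positive error, lies between $\theta^+$ and $2^\theta$. Under the generalized continuum hypothesis these bounds coincide. We do not know the exact value in ZFC.

\section{The characterizations}

\begin{thm}\label{thm:sphere}
Let $\kappa=\kappa^{<\kappa}$ be uncountable, $\lambda\geq2$, $\nu$ infinite and $2\leq\mu\leq\nu$. The following are equivalent:
\begin{enumerate}
\item $\boldsymbol{S}_\kappa\to(B)^A_{\lambda,\epsilon}$ for all $\epsilon>0$ and all spaces $A$, $B$ of diameter at most $1$ with $\dens(A)\leq\mu$ and $\dens(B)\leq\nu$.
\item $\lambda<\kappa$ and $\nu^\mu<\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
Item~2 implies Item~1 by Corollary~\ref{cor:density}, because $Q_\kappa$ embeds into $\boldsymbol{S}_\kappa$. Assume Item~1. Then $\nu^\mu<\kappa$ by Corollary~\ref{cor:lower}. If $\lambda\geq\kappa$, fix a dense set of size $\kappa$ and colour each point of $\boldsymbol{S}_\kappa$ with an element of this set at distance less than $\frac14$ from it. No two points at distance $1$ are then within $\frac14$ of the same colour class, contrary to Item~1.
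\end{proof}

\begin{thm}\label{thm:final}
Let $\D$ be compact and universal and let $0<\epsilon\in\D$. The following are equivalent:
\begin{enumerate}
\item For all $A,B\in\MD$ and all cardinals $\lambda$ there is $C\in\MD$ with $C\to(B)^A_{\lambda,\epsilon}$.
\item For the space $A$ of two points at distance $\max\D$ there is $C\in\MD$ with $C\to(A)^A_{2,\epsilon}$.
\item No gap of $\D$ is longer than $\epsilon$.
\end{enumerate}
\end{thm}
\begin{proof}
Item~2 is a special case of Item~1. It implies Item~3 by Lemmas~\ref{lem:gap} and~\ref{lem:order}. Item~3 implies Item~1 by Corollary~\ref{cor:cube}.
\end{proof}

Let $\D$ be finite. For $0<r\in\D$ let $r^-$ be the preceding element of $\D$. The elements $r$ with $r>2r^-$ are the minima of the blocks of $\D$ in the sense of \cite{Sa}.

\begin{cor}\label{cor:finite}
Let $\D$ be finite and universal and let $m$ be the largest positive element of $\D$ with $m>2m^-$. Then Item~1 of Theorem~\ref{thm:final} holds with the error $m$ and with no smaller error. In particular the least error is $1$ for each of the sets $\{0,1,\dots,l\}$.
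\end{cor}
\begin{proof}
If some gap were longer than $m$, Lemma~\ref{lem:gap} would give $s$ with $m\leq s<\max\D$ and $s\oplus s=s$. The successor of $s$ in $\D$ would then exceed $2s$, contrary to the choice of $m$. Hence Theorem~\ref{thm:final} applies with $\epsilon=m$. Distances between embeddings lie in $\D$, so a smaller error would give the error $m^-$. As $m^-\oplus m^-=m^-$, this is excluded by Lemma~\ref{lem:order}.
\end{proof}

\end{document}
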